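\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\smd}[3]{\underset{#3}{\overset{#2}{#1}}}

\begin{document}
\title[Reduced Free Products: A Short Proof]{A Short Proof of the Structure
Theorem for Reduced Free Products of Finite Dimensional $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivanov's theorem on the ideals and traces of a
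reduced free product of two finite dimensional $C^*$-algebras, with diffuse
direct summands allowed. The commutators between the two factors generate a
simple ideal with a unique trace, and the quotient by this ideal is read off
from the distribution of a pair of free projections.
\end{abstract}

\maketitle

\section{Introduction and Definitions}

Reduced free products go back to Avitzour (\cite{A82}) and Voiculescu
(\cite{V85}). We need them only for two algebras with traces, and we begin
with the basic facts, which can be found in \cite{VDN92}. A \emph{trace} is
always a tracial state. An \emph{ideal} is closed and two-sided, and
$\langle x\rangle$ is the ideal generated by $x$. For a trace, the usual
requirement that the GNS representation be faithful just says that the trace
is faithful.

\begin{defi}
Let $A$ and $B$ be unital $C^*$-algebras with faithful traces, whose kernels
we denote by $A^\circ$ and $B^\circ$. A word is a product $x_1\cdots x_n$,
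$n\geq1$, whose letters come alternately from $A^\circ$ and $B^\circ$. The
reduced free product $(\fA,\phi)=A*B$ is the $C^*$-algebra generated by unital
copies of $A$ and $B$, with a faithful trace $\phi$ that extends the given
traces and vanishes on all words.
\end{defi}

The words and $1$ span a dense $*$-subalgebra of $\fA$. We let $\fA$ act on its
GNS space $\fH$, and we also regard $\fA$ as a subspace of $\fH$. Writing
$\fH_A^\circ$ and $\fH_B^\circ$ for the closures of $A^\circ$ and $B^\circ$ in
$\fH$, we have
\begin{equation}\label{fock}
\fH=\CC1\oplus\bigoplus_{n\geq1}\
\bigoplus_{\substack{X_1,\dots,X_n\in\{A,B\}\\ X_r\neq X_{r+1}}}
\fH_{X_1}^\circ\otimes\cdots\otimes\fH_{X_n}^\circ ,
\end{equation}
where the word $x_1\cdots x_n$ is the vector $x_1\otimes\cdots\otimes x_n$.
Here is a first consequence.

\begin{lemma}\label{nonzero}
If none of $a,a'\in A$ and $b,b'\in B$ is a scalar, then $[a,b][a',b']\neq0$.
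\end{lemma}

\begin{proof}
After subtracting scalars, all four elements have trace zero. The component of
$[a,b][a',b']$ in
$\fH_A^\circ\otimes\fH_B^\circ\otimes\fH_A^\circ\otimes\fH_B^\circ$ is then
$a\otimes b\otimes a'\otimes b'\neq0$.
\end{proof}

Powers (\cite{P75}) showed, by averaging over unitary conjugates, that
$C_r^*(F_2)$ is simple and has a unique trace. His method was carried over to
free products of groups by Paschke and Salinas (\cite{PS79}), and to free
products of algebras with enough unitaries of trace zero by Avitzour
(\cite{A82}). Without such unitaries the free product can have ideals. Dykema
determined them for finite dimensional abelian factors (\cite{D99}), and
Ivanov for all finite dimensional factors (\cite{I06}). For recent work on
finer properties of simple free products, see \cite{ELN26} and \cite{KP26}.

The proof in \cite{I06} is the only one of Ivanov's full theorem that we know
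of. It writes $\CC^m*\MM_n$ as a crossed product by $\mathbb{Z}_n$, and studies
it using the main results of \cite{D99}, the structure of von Neumann algebra
free products (\cite{D93}), Kishimoto's simplicity theorem (\cite{K81}) and a
nonunital adaptation of B\'edos's unique trace theorem (\cite{B93}). The general
case then follows from a case analysis of corners and an induction on the
number of matrix summands.

The proof below uses none of these results and has no induction. In Section 3
we show that the commutators $[a,b]$, $a\in A$, $b\in B$, generate a simple
ideal with a unique trace, by an argument that is the same for all weights of
the matrix summands. The quotient is visibly finite dimensional, and in Section
4 we determine it by turning each pair of matrix summands into a pair of free
projections. Beyond basic operator algebra theory we use two classical facts:
the distribution of a product of two free projections, which also underlies
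\cite{D99} and \cite{I06}, and Mazur's theorem on convex functions.

\section{Statement of the Main Result and Preliminaries}

As in \cite{D99} and \cite{I06}, a direct summand written
$\smd{C}{p}{\alpha}$ has unit $p$, and $\alpha$ is the trace of $p$. The
algebra of complex $n\times n$ matrices is $\MM_n$, and its trace is $\tr$.

\begin{defi}
Let $C$ be a unital $C^*$-algebra with a trace $\tau$. The distribution of
$h=h^*\in C$ is the measure $g\mapsto\tau(g(h))$ on $\mathbb{R}$. An abelian
$C^*$-subalgebra is diffuse if $\tau$ induces an atomless measure on its
spectrum. A Haar unitary is a unitary $v$ with $\tau(v^\nu)=0$ for all integers
$\nu\neq0$.
\end{defi}

The next proposition is due to Thiel (\cite{T23}), and in the abelian case to
Dykema, Haagerup and R\o rdam (\cite[Proposition 4.1]{DHR97}). We include a
short proof. It uses Mazur's theorem (\cite[Theorem 1.20]{Ph93}): a continuous
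convex function on a separable real Banach space is G\^ateaux differentiable
on a dense set.

\begin{prop}\label{diffuse}
Let $M$ be a von Neumann algebra with a faithful normal trace $\tau$ and no
minimal projections. Then every weakly dense unital $C^*$-subalgebra $C$ of $M$
contains a unital diffuse abelian $C^*$-subalgebra and a Haar unitary.
\end{prop}

\begin{proof}
Take a self-adjoint $h_0\in M$ without eigenvalues. By Kaplansky's theorem,
$h_0$ lies in the weak closure of a separable unital $C^*$-subalgebra of $C$.
This closure has no minimal projections, since otherwise it would have a matrix
direct summand, on which $h_0$ would have an eigenvalue. So we may assume that
$C$ is separable.

Put $\Delta(x)=x\otimes1-1\otimes x\in M\,\overline{\otimes}\,M$, and consider
the continuous seminorm $F(x)=(\tau\otimes\tau)(|\Delta(x)|)$ on the
self-adjoint part of $C$. Let $h$ be a point where $F$ is G\^ateaux
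differentiable. The derivative at $h$ is then the only real linear functional
$\ell\leq F$ with $\ell(h)=F(h)$.

Suppose that $h$ has an eigenprojection $g\neq0$. Let $S$ be the sign of
$\Delta(h)$, taken to be zero on the kernel, so that $S(g\otimes g)=0$. For each
self-adjoint contraction $y\in gMg$, the operator $S+y\otimes g$ is a
self-adjoint contraction. Hence
$$\ell_y(x)=(\tau\otimes\tau)\big((S+y\otimes g)\Delta(x)\big)$$
satisfies $\ell_y\leq F$ and $\ell_y(h)=F(h)$. Thus $\ell_y=\ell_0$, that is,
$\tau(yx)\tau(g)=\tau(y)\tau(gx)$ for all $x\in C$. By density
$\tau(g)y=\tau(y)g$. So $g$ is minimal, a contradiction.

Therefore $C^*(1,h)$ is diffuse. The cumulative distribution function $G$ of
$h$ is continuous, and $\exp(2\pi\mathrm{i}\,G(h))$ is a Haar unitary.
\end{proof}

The following computation is Voiculescu's (\cite{V87}; see
\cite[Section 3.6]{VDN92}, and also \cite{ABH91}).

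\begin{thm}\label{two}
Let $P$ and $Q$ be projections of traces $x,y\in(0,1)$ in a unital
$C^*$-algebra with a faithful trace. Suppose they are free, that is, all
alternating products of $P-x$ and $Q-y$ have trace zero. Then $PQP$ has
distribution
$$\big(1-\min(x,y)\big)\delta_0+\max(x+y-1,0)\,\delta_1
+\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi t(1-t)}\,1_{[t_-,t_+]}\,dt,$$
where $t_\pm=\big(\sqrt{x(1-y)}\pm\sqrt{y(1-x)}\big)^2$.
\end{thm}

The spectrum of $PQP$ is the support of this measure, and $t_+=1$ exactly when
$x+y=1$. In the GNS von Neumann algebra, $P\wedge Q$ is the spectral projection
of $PQP$ at $1$. Either it is zero or $1$ is an isolated point of the spectrum.
This gives:

\begin{cor}\label{meet}
In Theorem \ref{two}, $\|PQP\|=1$ if and only if $x+y\geq1$. The projection
$P\wedge Q$ belongs to $C^*(P,Q)$ and has trace $\max(x+y-1,0)$.
\end{cor}

We can now state the theorem to be proved. Its notation and hypotheses are in
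force for the rest of the paper.

\begin{thm}[{\cite[Theorem 2.6]{I06}}]\label{main}
Let $(\fA,\phi)=A*B$, where
\begin{align*}
A&=\smd{A_0}{p_0}{\alpha_0}\oplus\smd{\MM_{n_1}}{p_1}{\alpha_1}\oplus\cdots
\oplus\smd{\MM_{n_k}}{p_k}{\alpha_k},\\
B&=\smd{B_0}{q_0}{\beta_0}\oplus\smd{\MM_{m_1}}{q_1}{\beta_1}\oplus\cdots
\oplus\smd{\MM_{m_l}}{q_l}{\beta_l}
\end{align*}
carry faithful traces. Assume that each of $A_0$ and $B_0$ either is zero or
has a unital diffuse abelian $C^*$-subalgebra, that $\dim A,\dim B\geq2$, and
that $\dim A+\dim B\geq5$. For $1\leq i\leq k$ and $1\leq j\leq l$ put
$$N(i,j)=\max(n_i,m_j),\qquad
\gamma_{ij}=N(i,j)^2\Big(\frac{\alpha_i}{n_i^2}+\frac{\beta_j}{m_j^2}-1\Big),$$
and let $L_+=\{(i,j)\mid\gamma_{ij}>0\}$ and $L_0=\{(i,j)\mid\gamma_{ij}=0\}$.
Then
$$\fA=\overset{f}{\fA_0}\oplus\bigoplus_{(i,j)\in L_+}
\smd{\MM_{N(i,j)}}{f_{ij}}{\gamma_{ij}},\qquad f_{ij}\leq p_i\wedge q_j .$$
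Each of $fp_1,\dots,fp_k,fq_1,\dots,fq_l$ is nonzero and is the unit of a
diffuse abelian $C^*$-subalgebra of $\fA_0$.

If $L_0=\emptyset$, then $\fA_0$ is simple and has a unique trace. Otherwise
there are unital $*$-homomorphisms $\pi_{(i,j)}:\fA_0\to\MM_{N(i,j)}$,
$(i,j)\in L_0$, with $\pi_{(i,j)}(fp_i)=\pi_{(i,j)}(fq_j)=1$ and with the
following properties.
\begin{enumerate}
\item The ideal $\fA_{00}=\bigcap_{(i,j)\in L_0}\ker\pi_{(i,j)}$ is simple and
nonunital, and its only trace is $\phi(f)^{-1}\phi|_{\fA_{00}}$.
\item For $1\leq i\leq k$, the projection $fp_i$ is full in
$$\fA_0\cap\bigcap_{(i',j)\in L_0,\ i'\neq i}\ker\pi_{(i',j)}.$$
\item For $1\leq j\leq l$, the projection $fq_j$ is full in
$$\fA_0\cap\bigcap_{(i,j')\in L_0,\ j'\neq j}\ker\pi_{(i,j')}.$$
\end{enumerate}
\end{thm}

\section{Beginning of the Proof - The Commutator Ideal}

We first show that each element $c$ on the following list generates a simple
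ideal with a unique trace. Each $c$ comes with unital subalgebras
$D_A\subset A$ and $D_B\subset B$, and with a unitary $u$ in $D=C^*(D_A,D_B)$.

\begin{itemize}
\item[(a)] $c=[p,q]^*[p,q]$, where $p\in A$ and $q\in B$ are any projections
other than $0$ and $1$. Here $D_A=C^*(1,p)$, $D_B=C^*(1,q)$ and
$u=\exp(\mathrm{i}c)$.
\item[(b)] $c=p_0$, if $A_0\neq0$. Here $D_A=A$, $D_B=\CC1$ and $u=v+1-p_0$,
where $v$ is a Haar unitary of $A_0$. (Apply Proposition \ref{diffuse} to the
diffuse abelian subalgebra of $A_0$.)
\item[(b$'$)] $c=q_0$, if $B_0\neq0$. This is (b) with $A$ and $B$ exchanged.
\end{itemize}

The list is not empty, because $\dim A,\dim B\geq2$. Fix an element $c$ on it.
Exchanging $A$ and $B$ if necessary, we may assume that $c$ is of type (a) or
(b) and that $D_B\neq B$. This is our only use of $\dim A+\dim B\geq5$.

\begin{lemma}\label{basic}
The element $c$ is a nonzero positive contraction in the center of $D$, and $u$
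commutes with $D_B$. For every minimal projection $t$ of $D_B$ we have
$\langle ct\rangle=\langle c\rangle$ in $\fA$. Moreover,
\begin{equation}\label{null}
\lim_{|\nu|\to\infty}\phi(xcu^\nu)=0\qquad(x\in\fA).
\end{equation}
\end{lemma}

\begin{proof}
In type (b) the vectors $cu^\nu$ are bounded and orthogonal, which gives
\eqref{null}, and the rest is clear.

In type (a) put $y=(1-p)qp$. Then $[p,q]=y^*-y$ and $c=y^*y+yy^*$. So $c$
commutes with $p$, and by symmetry with $q$. Thus $c$ and $u$ are central in
$D$. For $t\in\{q,1-q\}$ we have $c^2=\pm[p,q]^*[p,ct]$, whence
$\langle ct\rangle=\langle c\rangle$. The contractions $y^*y=pqp-(pqp)^2$ and
$yy^*$ have product zero and the same distribution. By Theorem \ref{two}, the
distribution of $c$ is therefore nonzero and absolutely continuous on
$(0,\infty)$. The measure $g\mapsto\phi(xg(c))$ has a bounded density with
respect to the distribution of $c$, so \eqref{null} follows from the
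Riemann--Lebesgue lemma.
\end{proof}

Call a letter in $A^\circ$ \emph{inner} if it lies in $D_A$, and \emph{outer}
if it is orthogonal to $D_A$. Do the same for $B$. Each of $D_A$ and $D_B$ is
finite dimensional or the whole factor, so every letter is the sum of an inner
and an outer one. From now on we use only words in which each letter is inner
or outer. The outer letters of $A$ form a self-adjoint $D_A$-bimodule, and
likewise for $B$. In particular,
\begin{equation}\label{merge}
\begin{gathered}
\text{the product, in either order, of an inner and an outer letter}\\
\text{from the same factor is an outer letter.}
\end{gathered}
\end{equation}

A word is \emph{inner} if all its letters are. The inner words and $1$ span a
dense subspace of $D$, and by \eqref{fock} all other words are orthogonal to
$D$. So the trace preserving conditional expectation $\fA''\to D''$ kills the
other words, and it restricts to a conditional expectation $E:\fA\to D$.

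Define contractions $\Phi_n$ on $\mathbb{B}(\fH)$ by
$$\Phi_n(x)=\frac1n\sum_{\nu=1}^n u^\nu c\,x\,c\,u^{-\nu}.$$
The next lemma is a form of Powers' averaging argument (\cite{P75}). For
averaging over the powers of one unitary, compare \cite{Ar76} and, in the
situation of type (b), \cite[Proposition 3.2]{D99}.

\begin{lemma}\label{average}
For every $x\in\fA$ we have $\|\Phi_n(x)-\Phi_n(E(x))\|\to0$.
\end{lemma}

\begin{proof}
Let $e$ be the projection of $\fH$ onto the closed span of the words with outer
first letter. Then $(1-e)\fH$ is the closed span of $1$ and the words with
inner first letter.

Let $\Pi$ be the orthogonal projection of $\fH$ onto $\Span\{1,p,q\}$ in type
(a), and onto $\CC1$ in type (b). We claim that
\begin{equation}\label{compress}
ede=e\,\Pi(d)\,e\qquad(d\in D).
\end{equation}
It suffices to show that $ede=0$ for the inner words $d$ not fixed by $\Pi$, as
these have $\Pi(d)=0$. Let $\xi$ be a word with outer first letter. In type
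(a), $d$ has at least two letters, so by \eqref{merge} $d\xi$ is a word with
the same first letter as $d$. In type (b) the same holds, because
$d\in A^\circ$ and $\xi$ begins in $B^\circ$. This proves \eqref{compress}.

Fix $d\in D$ and put $\varepsilon_\nu=\|ed^*cu^\nu cde\|$. By \eqref{null}, the
vectors $d^*cu^\nu cd$ tend weakly to zero as $|\nu|\to\infty$. Since $\Pi$ has
finite rank, \eqref{compress} gives $\varepsilon_\nu\to0$. Let $R_n$ be the row
with entries $u^\nu cde$, $1\leq\nu\leq n$. The $(\mu,\nu)$ entry of $R_n^*R_n$
has norm $\varepsilon_{\nu-\mu}$. Splitting this matrix into its diagonals, we
get
$$\|R_n\|^2\leq\sum_{|\nu|<n}\varepsilon_\nu=o(n).$$
For $S\in\mathbb{B}(\fH)$, the operator $n\Phi_n(deS)$ is $R_n$ times a column
of norm at most $\sqrt n\,\|S\|$. Taking adjoints as well, we conclude that
\begin{equation}\label{small}
\|\Phi_n(deS)\|\to0,\qquad\|\Phi_n(Sed)\|\to0
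\qquad(d\in D,\ S\in\mathbb{B}(\fH)).
\end{equation}

By linearity and density it is enough to prove the lemma for a word $x$ that is
not inner. Then $E(x)=0$ and $x=dwd'$, where $d,d'\in D$ and the word $w$
begins and ends with an outer letter. By \eqref{merge}, $w$ maps $(1-e)\fH$
into $e\fH$. Hence $w=ew+(1-e)we$, and \eqref{small} gives $\|\Phi_n(x)\|\to0$.
\end{proof}

Averaging thus takes us into $D$. Conjugating by one outer letter and averaging
again will take us to the multiples of a single element.

\begin{lemma}\label{rankone}
There are $b\in B$ and minimal projections $s,t$ of $D_B$, possibly equal, such
that for all $d\in D$
$$E(bdb^*)=\phi(td)\,s,\qquad E(b^*db)=\phi(sd)\,t.$$
\end{lemma}

\begin{proof}
The outer letters of $B$ form a nonzero $D_B$-bimodule. So there are minimal
projections $s,t$ and an outer letter $b=sbt\neq0$. Scale it so that
$\phi(b^*b)=\phi(s)\phi(t)$. Then $E(bb^*)$ lies in $sD_Bs=\CC s$, so it equals
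$\phi(t)s$. If $d\in D_B$, then $bdb^*=\phi(td)\phi(t)^{-1}bb^*$, and the first
formula follows. If $d$ is an inner word containing a letter from $A$, then
$\phi(td)=0$, and by \eqref{merge} $bdb^*$ is a word that is not inner. So both
sides vanish. This proves the first formula, and the second is the same
computation for $b^*$.
\end{proof}

\begin{lemma}\label{simple}
The ideal $\langle c\rangle$ is simple, and every trace on it is a multiple of
$\phi|_{\langle c\rangle}$.
\end{lemma}

\begin{proof}
Take $b,s,t$ from Lemma \ref{rankone}. By Lemma \ref{basic}, each of $ct$,
$c^2t=(ct)^2$ and $c^2s=(cs)^2$ generates $\langle c\rangle$.

Let $I\neq0$ be an ideal of $\langle c\rangle$, hence of $\fA$. Since
$I\langle c\rangle\neq0$, there is $y\in I$ with $yct\neq0$. Put $x=y^*y$ and
$\lambda=\phi(c^2tx)>0$. The elements $d_n=\Phi_n(E(x))$ of $D$ satisfy
$\phi(td_n)=\lambda$, and $\dist(d_n,I)\to0$ by Lemma \ref{average}. We have
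$E(bd_nb^*)=\lambda s$ and $\Phi_m(s)=c^2s$. So, by Lemma \ref{average} again,
$\Phi_m(bd_nb^*)\to\lambda c^2s$ as $m\to\infty$. Therefore
$$\dist(\lambda c^2s,I)\leq\|b\|^2\dist(d_n,I)\to0.$$
Thus $c^2s\in I$, and $I=\langle c\rangle$.

Let $\sigma$ be a trace on $\langle c\rangle$. An approximate unit shows that
$\sigma(xy)=\sigma(yx)$ for $x\in\fA$ and $y\in\langle c\rangle$. In particular
$\sigma(\Phi_n(x))=\sigma(c^2x)$, so Lemma \ref{average} gives
\begin{equation}\label{factor}
\sigma(c^2x)=\sigma(c^2E(x))\qquad(x\in\fA).
\end{equation}
For $d\in D$, this and Lemma \ref{rankone} yield
$$\phi(c^2td)\,\sigma(c^2s)=\sigma(c^2b\cdot c^2db^*)
=\sigma(c^2db^*\cdot c^2b)=\phi(c^2s)\,\sigma(c^2td).$$
So $\sigma(c^2td)=\kappa\,\phi(c^2td)$, where
$\kappa=\sigma(c^2s)/\phi(c^2s)$. By \eqref{factor} it follows that
$\sigma(c^2tx)=\kappa\,\phi(c^2tx)$ for all $x\in\fA$. By the trace property,
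$\sigma=\kappa\phi$ on $\langle c^2t\rangle=\langle c\rangle$.
\end{proof}

We now let $c$ vary, and obtain the result of this section.

\begin{prop}\label{ideal}
The ideal $J$ of $\fA$ generated by all $[a,b]$, $a\in A$, $b\in B$, is simple
and infinite dimensional, has a unique trace, and contains $A_0$ and $B_0$.
\end{prop}

\begin{proof}
For each $c$ on the list, $\langle c\rangle$ contains a commutator of a
nonscalar element of $A$ with a nonscalar element of $B$. In type (a) take
$[p,q]$; in type (b) take $[v,b]$ for any nonscalar $b\in B$; and similarly in
type (b$'$). By Lemma \ref{nonzero}, any two of these ideals have nonzero
product. Being simple, they all equal one ideal $J'$, and $J'\subset J$.

The ideal $J'$ contains $A_0$, $B_0$ and every commutator of a projection of
$A$ with a projection of $B$. Since $A$ is spanned by $A_0$ and projections,
and likewise for $B$, we get $J'=J$. Finally, $J$ contains an element with
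infinite spectrum: $c$ in type (a), and $v$ otherwise.
\end{proof}

\section{End of the Proof - The Matrix Quotients}

Fix $1\leq i\leq k$ and $1\leq j\leq l$, and write
$$n=n_i,\quad m=m_j,\quad N=nm,\quad x=\alpha_i/n^2,\quad y=\beta_j/m^2.$$
Then $x,y\in(0,1)$, because $A,B\neq\CC$. If $n,m\geq2$, then $x+y\leq1/2$.
Hence $N=N(i,j)$ whenever $x+y\geq1$.

Let $V=\CC^n\otimes\CC^m=\CC^N$. Let $A$ act on the first tensor factor through
its $i$th summand, and $B$ on the second through its $j$th summand. We denote
both actions by $\rho$. They commute, and together they generate $\MM_N$.

\begin{prop}\label{matrix}
The two actions extend to a representation $\pi_{ij}:\fA\to\MM_N$ if and only
if $x+y\geq1$. In that case, let $f_{ij}$ be the projection onto the closed
span of the subrepresentations of $\fH$ equivalent to $\pi_{ij}$. Then
$f_{ij}\in\fA$ and $\phi(f_{ij})=N^2(x+y-1)$.
\end{prop}

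\begin{proof}
Let $\{e_{st}\}$ and $\{e'_{st}\}$ be the standard matrix units of
$\MM_n\subset A$ and $\MM_m\subset B$. Consider the projections
$$P=\frac1n\sum_{s,t=1}^n\rho(e_{st})\otimes e_{st},\qquad
Q=\frac1m\sum_{s,t=1}^m\rho(e'_{st})\otimes e'_{st}$$
in $\MM_N\otimes\fA$. (Up to a transpose, these are the classical separability
idempotents of $\MM_n$ and $\MM_m$.) Since $\phi(e_{st})=\delta_{st}\alpha_i/n$,
we have $(\id\otimes\phi)(P)=x1$. Thus $P-x$ is a matrix with entries in
$A^\circ$, and similarly $Q-y$ has entries in $B^\circ$. The entries of an
alternating product of these two matrices are sums of words. So $P$ and $Q$ are
free for the faithful trace $\tr\otimes\phi$, and their traces are $x$ and $y$.

Let $\fA$ be unitally represented on a Hilbert space $\fK$. Identify a linear
map $T:V\to\fK$ with the vector
$\sum_r\epsilon_r\otimes T\epsilon_r\in V\otimes\fK$, where $\{\epsilon_r\}$ is
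the standard basis of $V$. Then $P$ acts by
$$T\longmapsto\frac1n\sum_{s,t}e_{st}\,T\rho(e_{ts}).$$
The right side intertwines the actions of $A$, and it equals $T$ if $T$ already
does. The same holds for $Q$ and $B$. So the vectors fixed by both $P$ and $Q$
are exactly the maps $T$ that intertwine both actions. For such a $T\neq0$, the
operator $T^*T$ commutes with $\rho(A)$ and $\rho(B)$, so $T$ is a multiple of
an isometry. Its range is $\fA$-invariant. Hence $\pi_{ij}$ exists, and $T$
embeds it in $\fK$. Conversely, if $\pi_{ij}$ exists, we may take $\fK=V$ and
$T=1$.

Every unital representation of $\MM_N\otimes\fA$ has the form $V\otimes\fK$.
Therefore $\pi_{ij}$ exists if and only if $P$ and $Q$ fix a common unit vector
in some representation. This means that some state takes the value $1$ at
$PQP$, that is, $\|PQP\|=1$. By Corollary \ref{meet}, this is equivalent to
$x+y\geq1$.

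Now assume $x+y\geq1$ and take $\fK=\fH$. Write
$f_{ij}\fH=V\otimes\mathfrak{L}$, with $\fA$ acting by $\pi_{ij}\otimes1$. The
intertwining maps $V\to\fH$ are $\xi\mapsto\xi\otimes\eta$ for
$\eta\in\mathfrak{L}$. They correspond to the vectors
$\sum_r\epsilon_r\otimes\epsilon_r\otimes\eta$. So, if $\{E_{rs}\}$ are the
matrix units of $\MM_N$,
$$P\wedge Q=\frac1N\sum_{r,s=1}^NE_{rs}\otimes E_{rs}\otimes1_{\mathfrak{L}}$$
on $V\otimes f_{ij}\fH$, and $P\wedge Q=0$ on the orthogonal complement. Hence
$$f_{ij}=N^2(\tr\otimes\id)(P\wedge Q),$$
and both claims about $f_{ij}$ follow from Corollary \ref{meet}.
\end{proof}

In the von Neumann algebra free product, these matrix summands and their
weights were found by Dykema (\cite{D93}). See also \cite{D97}, where they are
described by a meet of systems of matrix units.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ideal}, $\fA/J$ is generated by commuting unital images of
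$A/A_0$ and $B/B_0$. It is therefore a quotient of
$\bigoplus_{i,j\geq1}\MM_{n_i}\otimes\MM_{m_j}$. Any $\pi_{ij}$ vanishes on
$J$, so the summand $(i,j)$ survives exactly when $\pi_{ij}$ exists. By
Proposition \ref{matrix}, the $\pi_{ij}$ induce an isomorphism
\begin{equation}\label{quotient}
\fA/J\cong\bigoplus_{(i,j)\in L_+\cup L_0}\MM_{N(i,j)} .
\end{equation}

\emph{The decomposition.} For $(i,j)\in L_0$ we have $f_{ij}=0$. For
$(i,j)\in L_+$, the projection $f_{ij}\in\fA$ has trace $\gamma_{ij}$, and its
range is a multiple of $\pi_{ij}$. So $f_{ij}$ is central,
$f_{ij}\fA\cong\MM_{N(i,j)}$, $\pi_{ij}(f_{ij})=1$ and
$f_{ij}\leq p_i\wedge q_j$. The last inequality shows that these projections
are mutually orthogonal, and that $\pi_{i'j'}(f_{ij})=0$ for
$(i',j')\neq(i,j)$. Putting $f=1-\sum f_{ij}$ and $\fA_0=f\fA$ gives the
required decomposition.

\emph{The simple ideal.} By \eqref{quotient}, the space of vectors in $\fH$
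annihilated by $J$ is $\bigoplus f_{ij}\fH=(1-f)\fH$. Hence $J\subset\fA_0$,
and an approximate unit of $J$ converges strongly to $f$. It follows that the
weak closure of $J$ is $f\fA''$, that the unique trace of $J$ is
$\phi(f)^{-1}\phi|_J$, and that $J$ can be unital only if $J=\fA_0$. For
$(i,j)\in L_0$ put $\pi_{(i,j)}=\pi_{ij}|_{\fA_0}$. These maps send $f$, $fp_i$
and $fq_j$ to $1$, and by \eqref{quotient} they induce an isomorphism
\begin{equation}\label{quotientzero}
\fA_0/J\cong\bigoplus_{(i,j)\in L_0}\MM_{N(i,j)} .
\end{equation}
If $L_0=\emptyset$, then $\fA_0=J$ is simple with a unique trace. Otherwise
$\fA_{00}=J\neq\fA_0$, which proves statement (1).

\emph{Fullness.} Let $1\leq i\leq k$. We claim that
$J\subset\langle fp_i\rangle$. This is clear if $p_i=1$. Otherwise take a
nonscalar $b\in B$. By Lemma \ref{nonzero}, $[p_i,b]=[fp_i,b]$ is a nonzero
element of $J\cap\langle fp_i\rangle$, and the claim follows because $J$ is
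simple. In particular $fp_i\neq0$. The image of $fp_i$ in \eqref{quotientzero}
is the unit of the sum of the summands with first index $i$. So
$\langle fp_i\rangle$ is the preimage of that sum, which is statement (2).
Statement (3) is symmetric.

\emph{Diffuse subalgebras.} If the finite von Neumann algebra $f\fA''$ had a
minimal projection, it would have a matrix direct summand. This would give a
nonzero finite dimensional representation of the weakly dense subalgebra $J$,
which is impossible as $J$ is simple and infinite dimensional. So for every
nonzero projection $g\in\fA_0$, Proposition \ref{diffuse} applies to
$g\fA g\subset g\fA''g$ and gives a diffuse abelian $C^*$-subalgebra with unit
$g$. Taking $g=fp_i$ and $g=fq_j$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH91} J.\ Anderson, B.\ Blackadar, U.\ Haagerup,
{\em Minimal Projections in the Reduced Group $C^*$-Algebra of
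$\mathbb{Z}_n*\mathbb{Z}_m$,} J.\ Operator Theory {\bf 26} (1991), 3--23.
\bibitem{Ar76} R.\ Archbold,
{\em A Mean Ergodic Theorem Associated with the Free Group on Two Generators,}
J.\ London Math.\ Soc.\ (2) {\bf 13} (1976), 339--345.
\bibitem{A82} D.\ Avitzour,
{\em Free Products of $C^*$-Algebras,}
Trans.\ Amer.\ Math.\ Soc.\ {\bf 271} (1982), 423--435.
\bibitem{B93} E.\ B\'edos,
{\em On the Uniqueness of the Trace on Some Simple $C^*$-Algebras,}
J.\ Operator Theory {\bf 30} (1993), 149--160.
\bibitem{D93} K.\ Dykema,
{\em Free Products of Hyperfinite von Neumann Algebras and Free Dimension,}
Duke Math.\ J.\ {\bf 69} (1993), 97--119.
\bibitem{D97} K.\ Dykema,
{\em Free Products of Finite Dimensional and Other von Neumann Algebras with
Respect to Non-Tracial States,} Fields Inst.\ Commun.\ {\bf 12} (1997), 41--88.
\bibitem{D99} K.\ Dykema,
{\em Simplicity and the Stable Rank of Some Free Product $C^*$-Algebras,}
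Trans.\ Amer.\ Math.\ Soc.\ {\bf 351} (1999), 1--40.
\bibitem{DHR97} K.\ Dykema, U.\ Haagerup, M.\ R\o rdam,
{\em The Stable Rank of Some Free Product $C^*$-Algebras,}
Duke Math.\ J.\ {\bf 90} (1997), 95--121.
\bibitem{ELN26} G.\ A.\ Elliott, C.\ G.\ Li, Z.\ Niu,
{\em Classification of Reduced Free Products of Nuclear $C^*$-Algebras,}
arXiv:2610.36459 (2026).
\bibitem{I06} N.\ A.\ Ivanov,
{\em Reduced Free Products of Finite Dimensional $C^*$-Algebras,}
arXiv:math/0610713 (2006).
\bibitem{K81} A.\ Kishimoto,
{\em Outer Automorphisms and Reduced Crossed Products of Simple
$C^*$-Algebras,} Commun.\ Math.\ Phys.\ {\bf 81} (1981), 429--435.
\bibitem{KP26} M.\ Klisse, M.\ Pagliero,
{\em A New Characterisation of Selflessness,} arXiv:2610.32395 (2026).
\bibitem{PS79} W.\ Paschke, N.\ Salinas,
{\em $C^*$-Algebras Associated with Free Products of Groups,}
Pacific J.\ Math.\ {\bf 82} (1979), 211--221.
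\bibitem{Ph93} R.\ Phelps,
{\em Convex Functions, Monotone Operators and Differentiability,}
2nd ed., Lecture Notes in Mathematics {\bf 1364}, Springer-Verlag, 1993.
\bibitem{P75} R.\ Powers,
{\em Simplicity of the $C^*$-Algebra Associated with the Free Group on Two
Generators,} Duke Math.\ J.\ {\bf 42} (1975), 151--156.
\bibitem{T23} H.\ Thiel,
{\em Diffuse Traces and Haar Unitaries,}
Amer.\ J.\ Math.\ {\bf 145} (2023), 1305--1337.
\bibitem{V85} D.\ Voiculescu,
{\em Symmetries of Some Reduced Free Product $C^*$-Algebras,}
Lecture Notes in Mathematics {\bf 1132}, Springer-Verlag, 1985, 556--588.
\bibitem{V87} D.\ Voiculescu,
{\em Multiplication of Certain Non-Commuting Random Variables,}
J.\ Operator Theory {\bf 18} (1987), 223--235.
\bibitem{VDN92} D.\ Voiculescu, K.\ Dykema, A.\ Nica,
{\em Free Random Variables,} CRM Monograph Series {\bf 1},
Amer.\ Math.\ Soc., 1992.
\end{thebibliography}
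\end{document}
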